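\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{The general solution of the coupled semi-discrete\\
Kadomtsev-Petviashvili system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the coupled system that Pfaffianization
associates with the semi-discrete Kadomtsev-Petviashvili (KP) equation. The
data are three arbitrary functions at each site of a staircase, with $\tau$
free of zeros there, and one nonzero constant at every other site. The solution
consists of finite Pfaffians and has no singularities. Every solution with
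zero-free $\tau$ arises in this way. On a finite rectangle, an analytic
solution of this kind is a Wronskian-type Pfaffian if and only if two opposite
corners are not conjugate for the linear problem, which holds generically but
not always. Grammian-type Pfaffians give all such solutions, smooth or
analytic, with an order that grows linearly in the perimeter. This rate of
growth is optimal.
\end{abstract}

\section{Introduction}
Pfaffianization goes back to Hirota and Ohta \cite{HO}, who obtained the
coupled KP equation by putting Pfaffians in the place of determinant solutions.
The resulting hierarchy is the $D_\infty$ hierarchy of \cite{JM,KL}, also known
as the DKP hierarchy or the Pfaff lattice \cite{AHM}. Gilson, Nimmo and
Tsujimoto \cite{GNT} carried out the procedure for the Hirota-Miwa equation.
Li, Lafortune and Shen \cite{LLS} did so for the semi-discrete KP equation
($\Delta^2\partial$KP), which has one continuous and two discrete variables.
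They derived three bilinear equations satisfied by Wronskian-type Pfaffians,
and announced that Grammian-type Pfaffians satisfy them as well.

Up to a gauge factor, the same three equations had been obtained by Adler and
Postnikov \cite{AP} as compatibility conditions of a linear problem. With
variable lattice parameters they are differential Fay identities of the DKP
hierarchy, studied by Takasaki \cite{Ta} and, in the multicomponent case, by
Savchenko and Zabrodin \cite{SZ}. Later families of solutions of the hierarchy
include matrix integrals for its discrete members \cite{LL} and solitons on a
nonzero background \cite{FN}. These works derive equations, construct
particular solutions, or treat the hierarchy as a whole. As far as we know, the
general solution of the three equations with fixed lattice parameters has not
been given. Nor has it been decided which of their solutions are Pfaffians of
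the two standard types.

Here we answer both questions for solutions whose function $\tau$ has no zeros.
Theorem~\ref{T1} gives the general solution on the whole lattice in terms of
finite Pfaffians. Theorem~\ref{T2} is the converse of the main result of
\cite{LLS}: it gives a necessary and sufficient condition for an analytic
solution on a finite rectangle to be of Wronskian type. It follows that the
three equations imply every other polynomial differential-difference relation
among the three Pfaffians. Theorem~\ref{T3} shows that the Grammian type covers
all solutions on a finite rectangle, including those that the Wronskian type
misses.

Section 2 recalls the coupled system, its linear problem and the Pfaffian
identity that we need. The Cauchy problem is solved in Section 3. The
Wronskian and Grammian types are treated in Section 4, and Section 5 contains
our conclusions.

\section{On the coupled $\Delta^2\partial$KP system and its linear problem}
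Let $a_1\ne a_2$ be the nonzero lattice parameters, and put $k_\nu=1/a_\nu$ and
$\kappa=k_1-k_2$. We use the coordinates $m=-n_1$, $n=-n_2$, where $n_1,n_2$
are those of \cite{LLS}. On a field, the subscripts $1$ and $2$ denote the
shifts $m\to m+1$ and $n\to n+1$. With $D_xf\cdot g=f_xg-fg_x$, the system of
\cite{LLS} is
\begin{equation}\label{orig}
\begin{aligned}
D_x\hat\tau_1\cdot\hat\tau_2
 &=\kappa(\hat\tau\hat\tau_{12}-\hat\tau_1\hat\tau_2-\hat\sigma\hat\rho_{12}),\\
\kappa(D_x+k_1+k_2)\hat\rho_{12}\cdot\hat\tau
 &=\hat\tau_1\hat\rho_2-\hat\tau_2\hat\rho_1,\\
\kappa(D_x+k_1+k_2)\hat\tau_{12}\cdot\hat\sigma
 &=\hat\sigma_1\hat\tau_2-\hat\sigma_2\hat\tau_1 .
\end{aligned}
\end{equation}
The field $\hat\rho$ is called $\tilde\sigma$ there, and
$\hat\sigma=\hat\rho=0$ gives the $\Delta^2\partial$KP equation. Set
\[
(\sigma,\tau,\rho)=\chi\,(\hat\sigma,\hat\tau,\hat\rho),\qquad
\chi=\kappa^{mn}e^{(mk_1+nk_2)x}.
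\]
Since $\chi\chi_{12}=\kappa\chi_1\chi_2$, the system \eqref{orig} takes the
form found in \cite{AP},
\begin{align}
D_x\tau_1\cdot\tau_2&=\tau\tau_{12}-\sigma\rho_{12},\label{e1}\\
D_x\rho_{12}\cdot\tau&=\tau_1\rho_2-\tau_2\rho_1,\label{e2}\\
D_x\tau_{12}\cdot\sigma&=\sigma_1\tau_2-\sigma_2\tau_1.\label{e3}
\end{align}
After the wave functions are multiplied by $\pm\tau$, the linear problem of
\cite{AP} reads
\begin{equation}\label{lin}
D_x\tau_\nu\cdot\varphi=\tau\varphi_\nu-\sigma\psi_\nu,\qquad
D_x\psi_\nu\cdot\tau=\tau_\nu\psi-\rho_\nu\varphi,\qquad \nu=1,2 .
\end{equation}

All functions of $x$ belong to a ring $\cR$ of one of two kinds. In the
\emph{smooth case}, $\cR$ consists of the complex-valued $C^\infty$ functions
on a real interval $I$. In the \emph{analytic case}, it consists of the germs
of holomorphic functions along a compact convex set $I\subset\mathbb C$, such
as a point, a segment or a disc. We fix $x_0\in I$. The units of $\cR$ are the
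functions without zeros on $I$. Primitives, and fundamental matrices of linear
differential systems, exist in $\cR$.

A \emph{rectangle} $\Pi$ is a product of two intervals of $\mathbb Z$. A
solution on $\Pi$ assigns $\sigma,\tau,\rho\in\cR$ to each site, so that
\eqref{e1}--\eqref{e3} hold on each elementary square. It is \emph{regular} if
$\tau$ is a unit at every site.

Given skew-symmetric entries $(\alpha,\beta)$ on a totally ordered index set,
we write $(S)$ for the Pfaffian of a finite set $S$ of even size, taken in
increasing order, with $(\emptyset)=1$. Let $\sd$ denote symmetric difference.
We use the following identity of Dress and Wenzel \cite{DW}: if $X$ and $Y$
have odd size and $X\sd Y=\{\alpha_1<\dots<\alpha_l\}$, then
\begin{equation}\label{DW}
\sum_{j=1}^l(-1)^j\,(X\sd\{\alpha_j\})\,(Y\sd\{\alpha_j\})=0 .
\end{equation}
In particular, omitting braces, for $S$ of even size and
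$\alpha<\beta<\gamma<\delta$ we have
\begin{equation}\label{four}
(S)(S\sd\alpha\beta\gamma\delta)-(S\sd\alpha\beta)(S\sd\gamma\delta)
+(S\sd\alpha\gamma)(S\sd\beta\delta)-(S\sd\alpha\delta)(S\sd\beta\gamma)=0 .
\end{equation}

\section{The general solution of the coupled system}
\subsection{Pfaffian entries and dispersion relations}
Consider first a single square on which $\tau=1$ at the unshifted corner. Then
\eqref{e1} and \eqref{e2} say
\[
\tau_{12}=\sigma\rho_{12}-\tau_1\tau_{2,x}+\tau_2\tau_{1,x},\qquad
\rho_{12}=\int^x(\tau_1\rho_2-\tau_2\rho_1)\,dx .
\]
Thus $\tau_{12}$ is a Pfaffian of order four that contains both derivatives and
a Grammian entry. This suggests combining the two standard dispersion
relations.

Take indices $\dots<d_{-1}<d_0<d_1<\cdots$, followed by an ordered set of
further indices, which we call \emph{edge indices}. Put $d_j^+=d_{j+1}$ for
$j\ge0$ and $d_j^+=d_{j-1}$ for $j<0$. For an edge index $c$, any term
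containing $c^+$ is zero. An \emph{array} consists of a unit $\theta$ and
skew-symmetric entries in $\cR$ such that
\begin{align}
\theta_x&=\theta\,(d_{-1},d_0),\label{r0}\\
(\alpha,\beta)_x&=(\alpha^+,\beta)+(\alpha,\beta^+)
+(d_0,\alpha)(d_{-1},\beta)-(d_{-1},\alpha)(d_0,\beta).\label{r1}
\end{align}
We write $P(S)=\theta\cdot(S)$. Say that $d_j$ is \emph{occupied} by $S$ if
either $j\geq0$ and $d_j\in S$, or $j<0$ and $d_j\notin S$.

\begin{lem}\label{Lflow}
The relations \eqref{r0}--\eqref{r1} hold if and only if, for all $S$ of even
size,
\begin{equation}\label{flow}
P(S)_x=\sum_jP(S\sd\{d_{j-1},d_j\}),
\end{equation}
where the sum is over those $j$ for which $d_{j-1}$ is occupied and $d_j$ is
not.
\end{lem}
\begin{proof}
Differentiate $(S)$ entry by entry. The linear terms of \eqref{r1} give the
Pfaffians in which one index $\alpha$ is replaced by $\alpha^+$. Such a
Pfaffian vanishes if $\alpha^+\in S$. Otherwise it needs no reordering, because
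$\alpha^+$ is adjacent to $\alpha$. These are the terms $j\ne0$ of
\eqref{flow}. The quadratic terms give $(d_{-1},d_0,S)-(d_{-1},d_0)(S)$, as one
sees by expanding $(d_{-1},d_0,S)$ along its first two indices. The second part
is cancelled by $\theta_x$, and the first is the term $j=0$. Conversely, the
cases $|S|=0$ and $|S|=2$ of \eqref{flow} give \eqref{r0} and \eqref{r1}.
\end{proof}

Put $H_s=\{d_0,\dots,d_{s-1}\}$ for $s\ge0$ and $H_s=\{d_s,\dots,d_{-1}\}$ for
$s<0$. Then $H_{s+1}=H_s\sd\{d_s\}$, and $H_s$ occupies exactly the $d_j$ with
$j<s$.

\begin{lem}[change of base]\label{Lbase}
Let $S_0=H_s\cup C$ have even size, where $C$ is a finite set of edge indices,
and let $P(S_0)$ be a unit. After each $d_j$ is renamed $d_{j-s}$, the function
$S\mapsto P(S_0\sd S)$ is the function $P$ of an array. The operation is undone
by another change of base.
\end{lem}
\begin{proof}
The new function satisfies \eqref{DW}, since $(S_0\sd X)\sd(S_0\sd Y)=X\sd Y$.
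For $X=\{\alpha_1\}$ and $Y=\{\alpha_2,\dots,\alpha_l\}$, identity \eqref{DW}
is the expansion rule for Pfaffians. By induction, the new function is
therefore $P(S_0)$ times the Pfaffian with entries
$P(S_0\sd\{\alpha,\beta\})/P(S_0)$, $\alpha<\beta$. The indices occupied by
$S_0\sd S$ before renaming are those occupied by $S$ after it, so \eqref{flow}
is preserved. The inverse is the change of base to $H_{-s}\cup C$.
\end{proof}

\begin{lem}[adjoining indices]\label{Lext}
\textup{(a)} A new edge index $w$ can be adjoined to an array, with arbitrary
functions $(d_0,w)$, $(d_{-1},w)$ and arbitrary values $(c,w)(x_0)$ for the old
edge indices $c$. The entries $(d_j,w)$ do not depend on these values.

\textup{(b)} Let $l<0\le k$. Suppose that entries are given for $d_l,\dots,d_k$
and the edge indices, that \eqref{r0} holds, and that \eqref{r1} holds for
$\alpha,\beta\notin\{d_l,d_k\}$. Then either $d_{k+1}$ or $d_{l-1}$ can be
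adjoined so that the same is true of the longer range. Its entries with $d_l$
and $d_k$ are arbitrary, and its other entries are determined by the old ones.
By repetition, the given entries extend to an array.
\end{lem}
\begin{proof}
For (a), take $\beta=w$ in \eqref{r1}. With $\alpha=d_j$ this defines
$(d_j^+,w)$ recursively, and with $\alpha=c$ it gives $(c,w)$ by a quadrature.
For (b), adjoining $d_{k+1}$ imposes \eqref{r1} only for $\beta=d_k$ and old
$\alpha\notin\{d_l,d_k\}$. Each of these equations defines $(\alpha,d_{k+1})$
in terms of old entries. The case of $d_{l-1}$ is the same with $\beta=d_l$.
\end{proof}

\begin{rem}
The functions $P(S)$ are spinor coordinates in the sense of \cite{JM,KL}, and
\eqref{flow} is the usual action of the first flow on Maya diagrams. Equations
of the same kind as \eqref{r1} occur in direct linearization \cite{FN}, and the
algebraic part of Lemma~\ref{Lbase} is the classical principal pivot transform.
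Our use of these tools is to match arbitrary initial data.
\end{rem}

Now attach an edge index $u_j$ to the step from $m=j$ to $m=j+1$, and $v_j$ to
the step from $n=j$ to $n=j+1$. Order each family by $j$, with the $u$'s before
the $v$'s. Define $U_m$ and $V_n$ from them in the same way as $H_s$, and put
\begin{equation}\label{sol}
T^s(m,n)=P(H_s\cup U_m\cup V_n),\qquad
(\sigma,\tau,\rho)=(T^{m+n+2},\,T^{m+n},\,T^{m+n-2}).
\end{equation}
For a set $S$ whose $d$-part is $H_s$, formula \eqref{flow} has the single term
$j=s$. Take $(\alpha,\beta,\gamma,\delta)=(d_{s-1},d_s,u_m,v_n)$ in
\eqref{four}. The choices $S=H_s\cup U_{m+1}\cup V_n$ and
$S=H_s\cup U_m\cup V_n$ give, for $s$ of the appropriate parity,
\begin{align*}
D_xT_1^s\cdot T_2^s&=T^{s-1}T_{12}^{s+1}-T^{s+1}T_{12}^{s-1},\\
D_xT_{12}^s\cdot T^s&=T_1^{s+1}T_2^{s-1}-T_2^{s+1}T_1^{s-1}.
\end{align*}
The first equation at $s=m+n+1$ is \eqref{e1}. The second at $s=m+n$ and
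$s=m+n+2$ gives \eqref{e2} and \eqref{e3}. Hence \eqref{sol} is a solution for
every array. This remains true if a fixed even set of further edge indices is
added to every Pfaffian.

If $w$ is a further edge index, placed last, the same computation with
$(\gamma,\delta)=(u_m,w)$ or $(v_n,w)$ shows that
\begin{equation}\label{wave}
\varphi=P(H_{m+n+1}\cup U_m\cup V_n\cup\{w\}),\qquad
\psi=P(H_{m+n-1}\cup U_m\cup V_n\cup\{w\})
\end{equation}
solve the linear problem \eqref{lin}.

\subsection{Solution of the Cauchy problem}
A \emph{staircase} $\Gamma$ is a finite or doubly infinite lattice path through
the origin with steps $(1,0)$ and $(0,1)$. Let $\Pi$ be the smallest rectangle
containing it. If the steps alternate indefinitely in both directions, then
$\Pi=\mathbb Z^2$.

\begin{thm}\label{T1}
Prescribe $\sigma,\tau,\rho\in\cR$ at each site of $\Gamma$, with $\tau$ a
unit, and a nonzero value $\tau(x_0)$ at each site of $\Pi\setminus\Gamma$.
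There is an array for which \eqref{sol} solves \eqref{e1}--\eqref{e3} on
$\Pi\times I$ with these data. Each entry is obtained from the data by finitely
many ring operations, differentiations, quadratures, and divisions by nonzero
constants or by the prescribed functions $\tau$.

Every regular solution with these data coincides with \eqref{sol}, and in the
analytic case so does every solution. In particular, every regular solution on
$\mathbb Z^2$ is given at $(m,n)$ by $\tau(0,0)$ times Pfaffians of order at
most $2(|m|+|n|)+2$.
\end{thm}
\begin{proof}
We lengthen the staircase one step at a time. At the origin take
$\theta=\tau$ and $(d_{-1},d_0)=\tau_x/\tau$. By Lemma~\ref{Lext}(b) we can
arrange that $(d_0,d_1)=\sigma/\tau$ and $(d_{-2},d_{-1})=\rho/\tau$.

Suppose that an array matches the data on the rectangle of a finite part of
$\Gamma$. Add a forward step from its last site $z=(m,n)$ to $z'$, with new
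edge index $w$, and put $s=m+n\ge0$. Change base to $H_s\cup U_m\cup V_n$, which
is allowed because $\tau(z)$ is a unit. In the new base,
\[
\tau(z')=\tau(z)\,(d_0,w),\qquad \rho(z')=\tau(z)\,(d_{-1},w).
\]
By Lemma~\ref{Lext}(a) we adjoin $w$ so as to match these two functions.

Let $y_0=z',y_1,y_2,\dots$ be the sites along the new side of the rectangle,
and let $c_l$ be the edge index between $y_{l-1}$ and $y_l$. In the new base,
\[
\tau(y_l)=P(H_{1-l}\cup\{c_1,\dots,c_l,w\}).
\]
This does not involve $(c_j,w)$ for $j>l$, and it is affine in $(c_l,w)$ with
coefficient $\pm P(H_{1-l}\cup\{c_1,\dots,c_{l-1}\})$. Up to sign, the
coefficient is $\tau$ at the neighbour of $y_{l-1}$ in the old rectangle, so it
is nonzero at $x_0$. The values $(c_l,w)(x_0)$ can therefore be chosen
successively to match $\tau(y_l)(x_0)$. Set the other constants of integration
equal to zero and return to the original base. The old entries are unchanged.

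Only $\sigma(z')$ remains. Nothing matched so far involves $d_j$ with $j>s+1$.
Keep the finite range of indices $d_j$ used so far, which ends at $d_{s+1}$,
and extend it anew by Lemma~\ref{Lext}(b). The entry $(d_{s+1},d_{s+2})$ is
free, and its coefficient in $\sigma(z')$ is the unit $\tau(z')$. So
$\sigma(z')$ can be matched too.

For a backward step from the first site $z$ we have $s\le0$, and the formulas
in the new base are
\[
\tau(z')=\tau(z)(d_{-1},w),\quad \sigma(z')=\tau(z)(d_0,w),\quad
\tau(y_l)=P(H_{l-1}\cup\{c_1,\dots,c_l,w\}).
\]
They are matched in the same way. In the original base, $\rho(z')$ is then
matched by the free entry $(d_{s-3},d_{s-2})$, whose coefficient is $\tau(z')$.
If $\Gamma$ is doubly infinite, we alternate forward and backward steps. Each
entry is eventually left unchanged, and the limiting entries form the required
array.

For uniqueness, write the system for a regular solution as
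\begin{equation}\label{rec}
\Big(\frac{\tau_1}{\tau_2}\Big)_x=\frac{\tau\tau_{12}-\sigma\rho_{12}}{\tau_2^2},
\qquad
\rho_1=\frac{\tau_1\rho_2-D_x\rho_{12}\cdot\tau}{\tau_2},\qquad
\sigma_1=\frac{\tau_1\sigma_2+D_x\tau_{12}\cdot\sigma}{\tau_2}.
\end{equation}
Thus the fields at corner $1$ of a square are determined by those at the other
three corners and by $\tau_1(x_0)$. The same holds for corner $2$. Every site
of $\Pi$ is reached from $\Gamma$ by finitely many exchanges of one of these
corners for the other, so uniqueness follows by induction. In the analytic
case, any solution with the given data is regular in the ring of germs at
$x_0$, and the identity theorem completes the proof.
\end{proof}

\begin{rem}
Away from $\Gamma$ the function $\tau$ may have zeros on $I$. Iterating
\eqref{rec} then appears to create poles and logarithms. Theorem~\ref{T1} shows
that neither occurs: for analytic data, all three fields are analytic on the
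whole of $I$.
\end{rem}

\section{Completeness of the two standard types of Pfaffians}
From now on $\Pi=\{0,\dots,p\}\times\{0,\dots,q\}$, and $\Gamma$ runs from
$(0,0)$ to $(p,q)$. There are $L=p+q$ edge indices, one for each step of
$\Gamma$. For column vectors we write $f\wedge g=fg^T-gf^T$. We also put
\[
\eta^{u_j}=\frac{(-x)^j}{j!}e^{k_1x},\qquad
\eta^{v_j}=\frac{(-x)^j}{j!}e^{k_2x}.
\]

\subsection{Wronskian-type Pfaffians}
The entries $(i,j)$, $i,j\ge1$, used in \cite{LLS} satisfy
\begin{equation}\label{wdisp}
\begin{aligned}
(i,j)_x&=(i+1,j)+(i,j+1),\\
(i,j)_\nu&=(i,j)-a_\nu(i+1,j)-a_\nu(i,j+1)+a_\nu^2(i+1,j+1).
\end{aligned}
\end{equation}
On $\Pi$ they are determined by their values at the origin, which are subject
only to the first relation. A triple is of \emph{Wronskian type} if, for some
even $N\ge2$ and with $A=a_1^ma_2^n$,
\begin{equation}\label{wr}
\sigma=\chi A^{-2}(1,\dots,N+2),\qquad \tau=\chi\,(1,\dots,N),\qquad
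\rho=\chi A^{2}(1,\dots,N-2).
\end{equation}
The factors $A^{\mp2}$ are not displayed in \cite{LLS}, but they are needed for
the coefficients in \eqref{orig}.

To express \eqref{wr} by an array, take $\theta=1$ and
\begin{equation}\label{warr}
(d_i,d_j)=(i+1,j+1)\big|_{m=n=0},\qquad (d_i,c)=\partial_x^i\eta^c
\qquad(i,j\ge0),
\end{equation}
with all other entries zero. Let $\Lambda d_i=d_{i+1}$, $l=m+n$ and
$Q=(\Lambda-k_1)^m(\Lambda-k_2)^n$, and extend the entries bilinearly. Replacing
$d_{l+i}$ by $Qd_i$ is a unitriangular change, and $(Qd_i,c)=0$ for
$c\in U_m\cup V_n$. Hence, for even $K\geq0$,
\begin{equation}\label{fact}
T^{l+K}=(-1)^{l(l-1)/2}\,\mathrm{Wr}(\eta^c:c\in U_m\cup V_n)\,
(Qd_0,\dots,Qd_{K-1})=\chi A^{-K}(1,\dots,K).
\end{equation}
The last step uses the confluent Vandermonde determinant and \eqref{wdisp}.
Now replace $\eta^c$ in \eqref{warr} by $\eta_N^c$, where
$\eta_N^{u_j}=a_1^N\eta^{u_j}$ and $\eta_N^{v_j}=a_2^N\eta^{v_j}$. This
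multiplies \eqref{fact} by $A^N$, so \eqref{wr} becomes
\begin{equation}\label{wr2}
(\sigma,\tau,\rho)=(T^{N+m+n+2},\,T^{N+m+n},\,T^{N+m+n-2}).
\end{equation}

We call the corners $(0,0)$ and $(p,q)$ \emph{conjugate} if the linear problem
\eqref{lin}, imposed on the steps of $\Gamma$, has a nonzero solution with
$\varphi\equiv\psi\equiv0$ at both corners.

\begin{thm}\label{T2}
In the analytic case, a regular solution on $\Pi\times I$ is of Wronskian type
if and only if the corners $(0,0)$ and $(p,q)$ are not conjugate.
\end{thm}

For sufficiency we must raise the order of the Pfaffians without changing their
values, while steering the entries towards \eqref{warr}. We prepare this step
first.

Let $M$ be an $\cR$-module with a skew form $\omega$. A \emph{compatible
connection} is an additive map $\nabla:M\to M$ with
$\nabla(h\xi)=h_x\xi+h\nabla\xi$ and
$\omega(\xi,\xi')_x=\omega(\nabla\xi,\xi')+\omega(\xi,\nabla\xi')$. A
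\emph{frame} consists of such $M,\omega,\nabla$, a unit $\theta$, and vectors
$e,b^1,\dots,b^L$ with $\nabla b^c=-g^ce$, $g^c\in\cR$. Here the edge indices
have been numbered $1,\dots,L$. Put
\[
f^c=\omega(e,b^c),\qquad \Omega^{cc'}=\omega(b^c,b^{c'}),\qquad
Z(s,C)=\theta\Pf\big(e,\nabla e,\dots,\nabla^{s-1}e,(b^c)_{c\in C}\big),
\]
where $s\ge0$ and the Pfaffian is formed with $\omega$. Compatibility gives
$\Omega_x=f\wedge g$.

Every array gives a frame. Let $M$ be free on the $d_j$ with $j\ge0$ and on the
edge indices, let $\omega$ be given by the entries, and put $e=d_0$, $b^c=c$
and $\nabla\alpha=\alpha^+-(d_{-1},\alpha)d_0$. Compatibility is \eqref{r1}.
Since $\nabla^je$ is $d_j$ plus lower terms,
\begin{equation}\label{fg}
f^c=(d_0,c),\qquad g^c=(d_{-1},c),\qquad Z(s,C)=P(H_s\cup C).
\end{equation}

\begin{lem}\label{Llift}
In the analytic case, consider a frame in which $g^1,\dots,g^r$ are linearly
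independent over $\mathbb C$ and $g^c=0$ for $c>r$. Let $K$ be a multiple of
$8$ exceeding a bound that depends only on the span of the $g^c$. Prescribe a
unit $\mu$, functions $\tilde g^c$ and a skew matrix $\tilde\Omega^{cc'}$, for
$c,c'\le r$, such that $\tilde\Omega_x=\mu^{-2}g\wedge\tilde g$ in this range.
Then there is a frame with these values and with
\[
\tilde\theta=\mu^K\theta,\qquad \tilde f=\mu^{-2}g,\qquad
\tilde g^c=-\mu^2f^c\ \ (c>r),\qquad \tilde Z(s+K,C)=Z(s,C).
\]
\end{lem}
\begin{proof}
Put $k=K/2$. Let $E$ be free on $\varepsilon_0,\dots,\varepsilon_{K-1}$, with
\[
\omega(\varepsilon_i,\varepsilon_j)=(-1)^i\delta_{i+j,K-1},\qquad
\nabla_0\varepsilon_i=\varepsilon_{i+1},\qquad\varepsilon_K=0 .
\]
The connection $\nabla_0$ is compatible, and
$\Pf(\varepsilon_0,\dots,\varepsilon_{K-1})=(-1)^{k(k-1)/2}=1$. The form
vanishes on the span $E_0$ of $\varepsilon_0,\dots,\varepsilon_{k-1}$. For
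$c,c'\le r$ put
\[
y^c=g^c/\mu,\qquad h^c=-\mu f^c-\tilde g^c/\mu,\qquad
\Theta^{cc'}=\tilde\Omega^{cc'}-\Omega^{cc'},
\]
so that $\Theta_x=h\wedge y$. We first find vectors $\lambda^c\in E$ and a
compatible connection $\nabla_E$ with
\begin{equation}\label{interp}
\omega(\varepsilon_0,\lambda^c)=y^c,\qquad
\omega(\lambda^c,\lambda^{c'})=\Theta^{cc'},\qquad
\nabla_E\lambda^c=h^c\varepsilon_0 .
\end{equation}

Define $\lambda_0^c$ by $\omega(\varepsilon_i,\lambda_0^c)=\partial_x^iy^c$ for
$0\le i<K$. Then $\nabla_0\lambda_0^c\in\cR\varepsilon_0$. For large $k$, the
matrix $(\partial_x^iy^c)$ with $0\le i\le k-2$ has rank $r$ at every point of
$I$. Indeed, the Wronskian of the $y^c$ has finitely many zeros on $I$, and at
each of them their Taylor series are independent. By the Leibniz rule, the rank
depends only on the span of the $g^c$. Every nonzero element of $\cR$ is a
polynomial times a unit, so $\cR$ is a principal ideal domain, and the Smith
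normal form gives a left inverse of this matrix. Thus there are vectors $\pi^c$
in the span of $\varepsilon_0,\dots,\varepsilon_{k-2}$ with
$\omega(\pi^c,\lambda_0^{c'})=\delta_{cc'}$. The vectors
\[
\lambda^c=\lambda_0^c+\frac12\sum_{c'}
\big(\Theta^{cc'}-\omega(\lambda_0^c,\lambda_0^{c'})\big)\pi^{c'}
\]
satisfy the first two conditions in \eqref{interp}.

Next, $\zeta^c=h^c\varepsilon_0-\nabla_0\lambda^c$ lies in $E_0$. The matrix
$Y^{cc'}=\omega(\zeta^c,\lambda^{c'})$ is symmetric, because
$Y-Y^T=h\wedge y-\Theta_x=0$. Define
\[
R\xi=\sum_c\big[\omega(\pi^c,\xi)\zeta^c+\omega(\zeta^c,\xi)\pi^c\big]
-\sum_{c,c'}Y^{cc'}\omega(\pi^c,\xi)\pi^{c'} .
\]
The form $\omega(R\xi,\xi')$ is symmetric, and $R\lambda^c=\zeta^c$. So
$\nabla_E=\nabla_0+R$ is compatible and satisfies \eqref{interp}. Moreover $R$
vanishes on $E_0$ and takes values in $E_0$. Hence $\nabla_E\varepsilon_i$ is
$\varepsilon_{i+1}$ plus lower terms.

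On the orthogonal sum $E\oplus M$ define
\[
\tilde\nabla\xi=\nabla_E\xi+\mu\,\omega(\varepsilon_0,\xi)e\quad(\xi\in E),
\qquad
\tilde\nabla\xi=\nabla\xi+\mu\,\omega(e,\xi)\varepsilon_0\quad(\xi\in M).
\]
This connection is compatible, as the two cross terms cancel. Put
$\tilde\theta=\mu^K\theta$, $\tilde e=\varepsilon_0/\mu$ and
$\tilde b^c=b^c+\lambda^c$, with $\lambda^c=0$ for $c>r$. By \eqref{interp} we
have $\tilde\nabla\tilde b^c=-\tilde g^c\tilde e$, and $\tilde f$ and
$\tilde\Omega$ have the stated values. For $i<K$, the vector
$\tilde\nabla^i\tilde e$ is $\varepsilon_i/\mu$ plus lower terms. These $K$
vectors therefore span $E$ and have Pfaffian $\mu^{-K}$. Modulo $E$, the vector
$\tilde\nabla^{K+j}\tilde e$ is $\nabla^je$ plus a combination of
$e,\dots,\nabla^{j-1}e$, and $\tilde b^c$ is $b^c$. The Pfaffian in
$\tilde Z(s+K,C)$ thus factors, which gives $\tilde Z(s+K,C)=Z(s,C)$.
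\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Call an array \emph{independent} if its $L$ pairs $(f^c,g^c)$ in \eqref{fg} are
linearly independent over $\mathbb C$. Take any array that represents the
solution by \eqref{sol}; one exists by Theorem~\ref{T1}. We claim that it is
independent exactly when the corners are not conjugate.

Going backwards over a step, \eqref{lin} determines $\varphi$ up to one
constant and then determines $\psi$. So the solutions on $\Gamma$ that vanish
at $(p,q)$ form a space of dimension at most $L$. Given constants $t_c$, adjoin
an index $w$ with $(\alpha,w)=\sum_ct_c(\alpha,c)$. This respects \eqref{r1} by
linearity. The solution \eqref{wave} vanishes at $(p,q)$, where the Pfaffians
contain every $c$. If $c$ is the last step of $\Gamma$ with $t_c\ne0$, then
$\varphi=\pm t_c\tau_\nu\neq0$ at the start of that step. We have therefore
found the whole space. At the origin
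$(\varphi,\psi)=\theta\sum_ct_c(f^c,g^c)$, which proves the claim.

By the recursion in Lemma~\ref{Lext}(a), the relation $\sum_ct_c(f^c,g^c)=0$ is
equivalent to $\sum_ct_c(d_j,c)=0$ for all $j$. This in turn is equivalent to
$\sum_ct_cP(S\cup\{c\})=0$ for all odd sets $S$ of $d$'s. Hence a change of
base to $H_s$ preserves independence.

\emph{Necessity.} The array in \eqref{wr2} is independent, since
$f^c=\eta_N^c$. Changing base to $H_N$, where $P(H_N)=\tau(0,0)$ is a unit,
gives an independent array that represents the solution by \eqref{sol}.

\emph{Sufficiency.} Start from an independent representing array. Keep only
$d_{-2},\dots,d_{L+1}$ and the edge indices, which suffice for \eqref{sol}.
Adjoin $d_{-3}$ and $d_{-4}$ with $(d_{-3},d_{-2})=t$, a constant, and with the
other free entries zero. Then extend to an array. By \eqref{r1}, the functions
$(d_{-3},d_{-1})$, $(d_{-4},d_{-2})$ and $(d_{-4},d_{-1})+t$ do not depend on
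$t$. So $(H_{-4})=-t^2+O(t)$ uniformly on the compact set $I$, and this is a
unit for large $t$. Change base to $H_{-4}$ and pass to the associated frame.
Its pairs $(f^c,g^c)$ are independent, and $\sigma,\tau,\rho$ are the values
$Z(s,U_m\cup V_n)$ at $s=m+n+6$, $m+n+4$ and $m+n+2$.

We now apply Lemma~\ref{Llift} three times. After a constant linear change of
the $b^c$, the functions $g^1,\dots,g^r$ are independent and the remaining
$g^c$ vanish. Then $f^{r+1},\dots,f^L$ are independent. Apply the lemma with an
admissible order $K_1$ and with $\mu=\theta^{-1/K_1}$, which exists because $I$
is convex. Choose $\tilde g^1,\dots,\tilde g^r$ so that all $L$ functions
$\tilde g^c$ are independent, and take any skew primitive for $\tilde\Omega$.
Undo the linear change; the relation between $\tilde Z$ and $Z$ survives by
multilinearity. We have reached a frame with $\theta=1$ and independent $g^c$.

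Fix an admissible order $K_2$ for the span of these $g^c$, and an admissible
order $K_3$ for the span of the $\eta^c$. Put $N=4+K_1+K_2+K_3$. Apply the
lemma with $K_2$, $\mu=1$ and $\tilde g^c=\eta_N^c$. Apply it once more with
$K_3$, $\mu=1$, $\tilde g=0$ and $\tilde\Omega=0$. In the final frame,
\[
\theta=1,\qquad\nabla b^c=0,\qquad\omega(b^c,b^{c'})=0,\qquad
\omega(\nabla^ie,b^c)=\partial_x^i\eta_N^c .
\]
The functions $(i,j)=\omega(\nabla^{i-1}e,\nabla^{j-1}e)$ satisfy the first
relation in \eqref{wdisp}. Taking them as the entries at the origin, we obtain
exactly \eqref{wr2}.
\end{proof}

\begin{rem}
Conjugate corners do occur. Take $\sigma=\tau=\rho=1$, which solves
\eqref{e1}--\eqref{e3}, and the staircase $(0,0),(1,0),(1,1)$. Then \eqref{lin}
has the solution with $\varphi=\psi=1$ at the middle site and $\varphi=\psi=0$
at the ends. So this solution is not of Wronskian type for any $N$, even on one
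square.
\end{rem}

\begin{cor}
Regular analytic solutions on $\Pi$ are of Wronskian type whenever a certain
finite jet of their data at $x_0$ lies outside an algebraic hypersurface.
If a polynomial in the fields on $\Pi$ and their $x$-derivatives vanishes for
all Wronskian-type solutions, then it vanishes for every regular solution,
smooth or analytic.
\end{cor}
\begin{proof}
For each step $c$ of $\Gamma$, take the solution of \eqref{lin} that vanishes
after $c$, equals $(\tau_\nu,\rho_\nu)$ at the start of $c$, and has
$\varphi(x_0)=0$ at the earlier sites. These form a basis of the solutions
vanishing at $(p,q)$. The Wronskian at $x_0$ of their components $\varphi(0,0)$
is a polynomial in a finite jet of the data and the numbers $1/\tau(x_0)$.
Where it is nonzero, the corners are not conjugate. It is nonzero for the
solution \eqref{sol} given by \eqref{warr} with all $(i,j)=0$, since the
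components then span the same space as the $\eta^c$. This proves the first
statement.

By \eqref{rec} and its counterpart for corner $2$, the value of the given
polynomial at $x_0$ is a rational function of a finite jet of the Cauchy data.
Its denominator is a product of values $\tau(x_0)$. By Theorem~\ref{T1} with
$I=\{x_0\}$, every jet with these values nonzero comes from a regular analytic
solution. The rational function vanishes for generic jets, hence identically.
Since $x_0$ is arbitrary, the second statement follows.
\end{proof}

\subsection{Grammian-type Pfaffians}
The semi-discrete form of the Grammian-type Pfaffians of \cite{HO} is as
follows. Let $K$ be even. At each site take vectors $F,G\in\cR^K$ and a skew
$K\times K$ matrix $\Omega$ with
\begin{equation}\label{gdisp}
F_\nu=k_\nu F-F_x,\qquad G=k_\nu G_\nu+G_{\nu,x},\qquad
\Omega_x=F\wedge G,\qquad \Omega_\nu=\Omega-F\wedge G_\nu .
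\end{equation}
A triple is of \emph{Grammian type}, of order $K$, if
\begin{equation}\label{gr}
\sigma=\chi\Pf\begin{pmatrix}0&0&F^T\\0&0&F_x^T\\-F&-F_x&\Omega\end{pmatrix},
\quad\tau=\chi\Pf\Omega,\quad
\rho=\chi\Pf\begin{pmatrix}0&0&G_x^T\\0&0&G^T\\-G_x&-G&\Omega\end{pmatrix}.
\end{equation}

Let the \emph{vacuum} be the array \eqref{warr} with all $(i,j)=0$, and mark
its entries and Pfaffians by a superscript $0$. It represents the solution
$(0,\chi,0)$. Adjoin edge indices $W=\{w_1,\dots,w_K\}$ to it, placed last, and
consider the solution \eqref{sol} formed with $P^0(S\cup W)$ in place of
$P(S)$. We check that it is of Grammian type.

At the site $(m,n)$, change base to $H_{m+n}\cup U_m\cup V_n$. Let $F$, $G$ and
$\Omega$ consist of the new entries $(d_0,w_i)$, $(d_{-1},w_i)$ and
$(w_i,w_j)$. The first two relations in \eqref{gdisp} are \eqref{lin} for
$(\varphi,\psi)=\chi(F,G)$. The third is \eqref{r1}. The fourth is \eqref{four}
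in the original base, with $S=H_{m+n}\cup U_m\cup V_n$ and the indices
$d_{m+n}$, $u_m$ or $v_n$, $w_i$, $w_j$. In the new base
$(d_0,d_1)=(d_{-2},d_{-1})=0$. By \eqref{r1}, the vectors $(d_1,w_i)$ and
$(d_{-2},w_i)$ equal $F_x$ and $G_x$ up to multiples of $F$ and $G$,
respectively. This gives \eqref{gr}.

Conversely, every triple \eqref{gr} is a solution. It suffices to check the
square at the origin, since a translation changes $\chi$ by a factor
$C_1^mC_2^nh(x)$, which preserves the system. On that square, a solution of
\eqref{gdisp} is determined by $F$, $G$, $\Omega(x_0)$, $G_1(x_0)$ and
$G_2(x_0)$, because $\kappa G_{12}=G_2-G_1$. Lemma~\ref{Lext}(a) allows all of
these to be prescribed when $W$ is adjoined.

\begin{thm}\label{T3}
In both the smooth and the analytic case, every regular solution on
$\Pi\times I$ is of Grammian type, of order $4L+8$. For Cauchy data whose jet
of sufficiently high order at $x_0$ is generic, no order smaller than
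$3(L+1)/2$ is possible.
\end{thm}
\begin{proof}
Represent the solution by an array. Formula \eqref{sol} uses only the set $B$
consisting of $d_{-2},\dots,d_{L+1}$ and the edge indices, and $|B|=2L+4$. Put
$B^\circ=B\setminus\{d_{-2},d_{L+1}\}$. We shall adjoin $W$ to the vacuum so
that $P^0(S\cup W)=P(S)$ for all even $S\subset B$.

Let $E$ be free on vectors $\lambda_\alpha,\lambda_\alpha^*$ $(\alpha\in B)$,
with the skew form
\[
\omega(\lambda_\alpha,\lambda_\beta)=(\alpha,\beta)-(\alpha,\beta)^0,\qquad
\omega(\lambda_\alpha,\lambda^*_\beta)=\delta_{\alpha\beta},\qquad
\omega(\lambda^*_\alpha,\lambda^*_\beta)=0 .
\]
The rank of $E$ is $4L+8$, and the matrix of $\omega$ has determinant $1$. Put
$F=\lambda_{d_0}$, $G=\lambda_{d_{-1}}$ and
\[
\nabla\lambda_\alpha=\lambda_{\alpha^+}+(d_0,\alpha)G\qquad(\alpha\in B^\circ).
\]
This extends to a compatible connection. Indeed, a connection is specified by
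the values $\omega(\nabla\xi,\xi')$ on pairs of basis vectors, and
compatibility means
\[
\omega(\nabla\xi,\xi')-\omega(\nabla\xi',\xi)=\omega(\xi,\xi')_x .
\]
If $\nabla$ is prescribed on both vectors, this is the difference of \eqref{r1}
for the two arrays, because $(d_{-1},\alpha)^0=0$. If it is prescribed on one
of them, the equation defines the missing value. If it is prescribed on
neither, take $\omega(\nabla\xi,\xi')=\frac12\omega(\xi,\xi')_x$.

By solving a linear differential system, choose a basis of $E$ annihilated by
the connection $\xi\mapsto\nabla\xi-\omega(F,\xi)G$. Identify vectors with
their coordinate columns in this basis. Then
$\xi_x=\nabla\xi-\omega(F,\xi)G$, and in particular
\begin{equation}\label{lam}
(\lambda_\alpha)_x=\lambda_{\alpha^+}+(d_0,\alpha)^0\,G
\qquad(\alpha\in B^\circ).
\end{equation}
Write $\omega(\xi,\xi')=\xi^TJ\xi'$. Compatibility gives $J_x=-J(F\wedge G)J$.
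So $\Omega=J^{-1}$ satisfies
\[
\Omega_x=F\wedge G,\qquad
\frac{(\Pf\Omega)_x}{\Pf\Omega}=\frac12\operatorname{tr}(J\Omega_x)
=\omega(G,F)=\frac{\theta_x}{\theta}.
\]
After rescaling one basis vector by a constant, we have $\Pf\Omega=\theta$.

Adjoin $W$ to the vacuum by Lemma~\ref{Lext}(a), with the functions $F,G$ and
the initial values $\lambda_c(x_0)$, $\Omega(x_0)$. Equation \eqref{lam} is
\eqref{r1} for the pairs $(\alpha,w_i)$. Hence $(\alpha,w_i)$ is the $i$th
coordinate of $\lambda_\alpha$ for all $\alpha\in B$, and
$(w_i,w_j)=\Omega_{ij}$. The Schur complement formula for Pfaffians now gives
\[
P^0(S\cup W)=\Pf\Omega\cdot
\Pf\big[(\alpha,\beta)^0+\lambda_\alpha^T\Omega^{-1}\lambda_\beta\big]
_{\alpha,\beta\in S}=P(S).
\]
This proves the first statement.

For the lower bound, note that a solution of \eqref{gdisp} on $\Pi$ is
determined by the $2K$ components of $F(0,0)$ and $G(p,q)$ and by
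$\Omega(0,0)$ at $x_0$. The $r$-jets at $x_0$ of the $3(L+1)$ fields on
$\Gamma$ are polynomials in this matrix and in the $(r+L+1)$-jets of those
components. They therefore lie in an algebraic set of dimension at most
$2K(r+L+2)+K^2$. If $2K<3(L+1)$ and $r$ is large, this is less than
$3(L+1)(r+1)$. Only finitely many $K$ are concerned, while by Theorem~\ref{T1}
every jet with nonzero values $\tau(x_0)$ occurs.
\end{proof}

\section{Conclusion}
Pfaffianization passes from a family of Pfaffians to equations that they
satisfy. For the coupled $\Delta^2\partial$KP system we have gone in the
opposite direction. Its Cauchy problem on a staircase is solved, on the whole
$x$-domain, by finite Pfaffians whose entries are found by quadratures, and
these Pfaffians give every regular solution. On a finite rectangle, the
Grammian type also gives every regular solution. Among the regular analytic
solutions, the Wronskian type of \cite{LLS} gives exactly those whose corners
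are not conjugate. The results cover the $\Delta^2\partial$KP equation itself
as the case $\sigma=\rho=0$. We have not classified the solutions for which
$\tau$ vanishes identically at some sites, and we have not determined the best
constant, between $3/2$ and $4$, in the growth of the Grammian order.

\end{document}
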